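\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\varphi}
\newcommand{\NF}{\mathit{NF}}
\newcommand{\NJD}{\mathit{NJD}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\LCM}{LCM}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\title[Smooth maps with the least number of periodic points]{On the smooth realisation of the least number of periodic points on Lie groups and infra-solvmanifolds}
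\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a torus, the least number of $n$-periodic points in a homotopy class is known to be attained by a smooth map. Jezierski asked which self-maps $f$ of a compact Lie group have this property for every $n$, and found the answer under restrictions involving the fundamental group. We answer his question for all compact connected Lie groups of dimension $\geq 3$: the property holds if and only if $L(f)=0$ or $f$ has no eigenvalue of modulus $>1$ on the higher rational homotopy groups. In the same dimensions, we prove the property for all self-maps of infra-solvmanifolds. We also characterise it on manifolds with torsion free virtually polycyclic fundamental group and rationally elliptic universal cover, apart from one cohomology type for which the characterisation is false.
\end{abstract}

\maketitle

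\section{Introduction}

Throughout, $M$ is a closed connected smooth manifold of dimension $m\geq 3$, and a smooth map is a map of class $C^1$. To a continuous map $f:M\to M$ and an integer $n\geq 1$ one attaches two minima:
\begin{align*}
\NF_n(f)&=\min\{\#\Fix(g^n)\mid g\sim f,\ g \text{ continuous}\},\\
\NJD_n(f)&=\min\{\#\Fix(g^n)\mid g\sim f,\ g \text{ smooth}\}.
\end{align*}
They are named after the algebraic invariants that compute them. The first invariant was defined by Jiang \cite{jiang} and shown to be sharp by Jezierski \cite{jez06}. The second is due to Graff and Jezierski \cite{gj}.

The two minima can be far apart. Shub and Sullivan \cite{ss} discovered in 1974 that if a fixed point of a smooth map is isolated for all iterates, then its indices under these iterates stay bounded. Chow, Mallet-Paret and Yorke \cite{cmpy} found much finer restrictions. For a map of degree two on $S^3$, for instance, $\NF_n(f)=1$ for all $n$, whereas $\NJD_n(f)$ is unbounded. Let us call $f$ \emph{smoothly minimisable} if
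$$\NF_n(f)=\NJD_n(f)\quad\text{for every } n\geq 1.$$
For background on Nielsen periodic point theory we refer to \cite{jiang, jm}.

You \cite{you} proved that all self-maps of tori are smoothly minimisable, and Jezierski \cite{jez14} showed that no other compact connected Lie group shares this property. Jezierski therefore asked which self-maps of a compact Lie group are smoothly minimisable, see \cite[Section~1]{jez17}. He obtained an eigenvalue criterion for groups with free abelian fundamental group \cite{jez14}, for maps of semisimple groups that induce the identity on the fundamental group \cite{jez17}, and for the groups $\mathrm{PSU}(2)$ and $\mathrm{PSU}(2)\times\mathrm{PSU}(2)$ \cite{jez22}. We answer the question in full. Write $L(f)$ for the Lefschetz number.

\begin{theorem}\label{lie}
Let $f$ be a self-map of a compact connected Lie group $G$ of dimension $\geq 3$. The following are equivalent:
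\begin{enumerate}
\item $f$ is smoothly minimisable;
\item the sequence $\NJD_n(f)-\NF_n(f)$ is bounded;
\item $L(f)=0$, or all eigenvalues of $f$ on $\bigoplus_{i\geq 2}\pi_i(G)\otimes\Q$ have modulus $\leq 1$.
\end{enumerate}
\end{theorem}

The difficulty lies in the torsion of $\pi_1(G)$. It is invisible in condition (3), yet it creates fixed point classes of the iterates of $f$ and makes others merge.

In another direction, Jezierski extended You's theorem to solvmanifolds \cite{jez11}. Our second result covers all infra-solvmanifolds, in particular all flat manifolds and infra-nilmanifolds.

\begin{theorem}\label{infra}
Let $M$ be a closed aspherical manifold of dimension $\geq 3$ with virtually polycyclic fundamental group. Then every self-map of $M$ is smoothly minimisable.
\end{theorem}

The method applies to a larger class of manifolds, on which the Shub--Sullivan obstruction turns out to be the only one. A simply connected space is \emph{rationally elliptic} if its total rational cohomology and its total rational homotopy are finite-dimensional. For a lift $\gamma$ of $f^n$ to the universal cover $\tilde M$, let $\ind(\gamma)$ be the index of the corresponding fixed point class of $f^n$.

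\begin{theorem}\label{ell}
Let $M$ be a closed manifold of dimension $\geq 3$ with torsion free virtually polycyclic fundamental group. Assume that $\tilde M$ is rationally elliptic and does not have the real cohomology ring of $\CP^2\#\CP^2$. For a self-map $f$ of $M$, the following are equivalent:
\begin{enumerate}
\item $f$ is smoothly minimisable;
\item the sequence $\NJD_n(f)-\NF_n(f)$ is bounded;
\item for every lift $\gamma$ of an iterate of $f$, the sequence $(\ind(\gamma^j))_{j\geq1}$ is bounded.
\end{enumerate}
\end{theorem}

This applies to simply connected compact homogeneous spaces and biquotients of dimension $\neq 4$, where (3) just says that $L(f^n)$ is bounded. It also applies to bundles with such fibres over infra-solvmanifolds. The statement is false for $\CP^2\#\CP^2$, see Example~\ref{cp2}.

Section~\ref{prelim} contains the results from the literature on which we rely. Theorem~\ref{lie} is proved in Section~\ref{slie}, Theorem~\ref{infra} in Section~\ref{sinfra} and Theorem~\ref{ell} in Section~\ref{sell}.

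\section{Reidemeister graphs and indices of smooth maps}\label{prelim}

\subsection{The Reidemeister graph}
Let $\Pi$ be the group of covering transformations of $\tilde M$ and fix a lift $t$ of $f$. The rule $tg=\p(g)t$ defines an endomorphism $\p$ of $\Pi$. The lifts of $f^n$ are the maps $gt^n$ with $g\in\Pi$. We regard them as formal expressions, so that each has a well-defined \emph{level} $n$.

The \emph{Reidemeister classes} of level $n$ are the $\Pi$-conjugacy classes in $\Pi t^n$. They label the (possibly empty) fixed point classes of $f^n$. The map $gt^n\mapsto\p(g)t^n$, which describes the action of $f$ on $\Fix(f^n)$, generates an index preserving action of $\Z/n$ on these classes. Its orbits are called \emph{vertices}.

We write $[\gamma]$ for the vertex of a lift $\gamma$. For a vertex $A$, we let $\ell(A)$ be its level and $I(A)$ the sum of the indices of its classes. We call $A$ \emph{essential} if $I(A)\neq0$; each level has only finitely many essential vertices. If $A=[\gamma]$ and $j\geq 1$, we put $A^j=[\gamma^j]$ and say that $A$ \emph{precedes} $A^j$, in symbols $A\preceq A^j$.

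The \emph{Dold coefficients} $a_B$ are defined by either of the equivalent formulas
\begin{equation}\label{dold}
I(B)=\sum_{A\preceq B}\ell(A)\,a_A,\qquad
\ell(B)\,a_B=\sum_{A\preceq B}\mu\Big(\frac{\ell(B)}{\ell(A)}\Big)I(A),
\end{equation}
where $\mu$ is the M\"obius function. They are integers \cite[Lemma~3.3]{gj}.

\subsection{Index sequences of smooth maps}
Let $\chi_d(j)$ be $1$ if $d\mid j$ and $0$ otherwise. Every sequence $\sigma:\N\to\Q$, where $\N=\{1,2,\dots\}$, has a unique expansion
$$\sigma=\sum_{d\geq1} d\,c_d\,\chi_d,\qquad c_d=\frac1d\sum_{i\mid d}\mu(d/i)\,\sigma(i).$$
We call the $c_d$ the \emph{coefficients} of $\sigma$. For a finite set $\Delta\subset\N$, let $\LCM(\Delta)$ be the set of least common multiples of subsets of $\Delta$, including $1$. We say that $\sigma$ is \emph{of type} $\Delta$ if its coefficients vanish outside $\LCM(\Delta)$. Since $\chi_d\chi_{d'}=\chi_{\operatorname{lcm}(d,d')}$, a product of sequences of types $\Delta$ and $\Delta'$ is of type $\Delta\cup\Delta'$.

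For $D\in\N$, let $W(D)$ be the set of prime powers $\geq3$ dividing $D$, and put $w(D)=\#W(D)$. All divisors of $D$ lie in $\LCM(W(D)\cup\{2\})$. In particular, a sequence that depends only on $\gcd(j,D)$ is of type $W(D)\cup\{2\}$. If $\zeta_D$ is a primitive $D$-th root of unity, the formula for Euler's function gives
\begin{equation}\label{euler}
2w(D)\leq 2^{w(D)}\leq[\Q(\zeta_D):\Q].
\end{equation}
We will also use that if a multiset of $D$-th roots of unity is Galois invariant, then the multiset of its $j$-th powers depends only on $\gcd(j,D)$.

\begin{definition}
A sequence of integers $(c_j)_{j\geq 1}$ is \emph{$m$-admissible} if it is the sequence of coefficients of $j\mapsto\ind(g^j,0)$ for some smooth germ $g:(\R^m,0)\to(\R^m,0)$ all of whose iterates have $0$ as an isolated fixed point.
\end{definition}

The admissible sequences are known. In the next theorem, necessity comes from Chow, Mallet-Paret and Yorke, and sufficiency from Graff, Jezierski and Nowak-Przygodzki.

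\begin{theorem}[\cite{cmpy,gjn}]\label{local}
Let $m\geq3$. A sequence of integers $(c_j)$ with support $J$ is $m$-admissible if and only if there is a set $\Delta$ of $b\geq0$ integers $\geq3$ such that $J\subseteq\LCM(\Delta\cup\{2\})$ and one of the following holds:
\begin{itemize}
\item[(A1)] $m\geq 2b+3$;
\item[(A2)] $m\geq 2b+2$, and either $|c_1|\leq1$ or $J\subseteq\LCM(\Delta)$;
\item[(A3)] $m\geq 2b+1$, $|c_1|\leq1$ and $J\subseteq\LCM(\Delta)$;
\item[(A4)] $m\geq 2b+1$, $c_1=1$ and $c_2\in\{0,-1\}$;
\item[(A5)] $m\geq 2b$, $c_1=1$ and $J\subseteq\LCM(\Delta)$.
\end{itemize}
In particular, an $m$-admissible sequence has at most $2^m$ nonzero terms.
\end{theorem}

\subsection{The two minima}
Consider a finite family of vertices $(A_i)$ whose levels divide $n$; repetitions are allowed. Its \emph{height} is $\sum_i\ell(A_i)$. We call the family an \emph{$n$-cover} if every essential vertex of level dividing $n$ is preceded by some $A_i$. We call it a \emph{smooth $n$-cover} if there are $m$-admissible sequences $(c^i_j)_{j\geq 1}$ with
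\begin{equation}\label{cover}
a_B=\sum_{(i,j)\,:\,A_i^j=B}c^i_j\qquad\text{whenever }\ell(B)\mid n.
\end{equation}
By \eqref{dold}, a smooth $n$-cover is an $n$-cover.

\begin{theorem}[\cite{jez06, gj}]\label{minima}
For $m\geq 3$, the number $\NF_n(f)$ is the least height of an $n$-cover, and $\NJD_n(f)$ is the least height of a smooth $n$-cover.
\end{theorem}

The following lemma is a quantitative version of an argument in \cite{jez17}.

\begin{lemma}\label{obstruction}
Let $A$ be a vertex and let $E\subseteq\N$ be closed under taking divisors. Suppose that for every $j\in E$, the only vertices preceding $A^j$ are the $A^i$ with $i\mid j$. If $\NJD_n(f)-\NF_n(f)$ is bounded, then so is $(I(A^j))_{j\in E}$.
\end{lemma}

\begin{proof}
By \eqref{dold}, it suffices to show that $a_{A^j}\neq 0$ for only finitely many $j\in E$. Suppose that this happens for $N\geq 1$ values of $j$, and let $n$ be a common multiple of the corresponding levels $j\ell(A)$. Take a smooth $n$-cover of least height. In \eqref{cover}, only powers of $A$ can contribute to our $N$ coefficients, and each member of the cover contributes to at most $2^m$ of them. So at least $N/2^m$ members are powers of $A$. Replacing all of these by one copy of $A$ leaves an $n$-cover. Hence $\NJD_n(f)-\NF_n(f)\geq N/2^m-1$, which bounds $N$.
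\end{proof}

\section{Smoothly minimisable maps on compact Lie groups}\label{slie}

Let $f$ be a self-map of a compact connected Lie group $G$ of dimension $m\geq 3$. We may assume that $f$ fixes the identity element. We write the abelian group $\Pi=\pi_1(G)$ additively and denote its torsion subgroup by $T$.

\subsection{Indices and Reidemeister classes}
Let $\Phi\in M_k(\Z)$ be the matrix of $\p$ on $\Pi/T$, and let $\Psi\in M_r(\Z)$ be the matrix of $f$ on $\bigoplus_{i\geq2}\pi_i(G)$ modulo torsion. The ring $H^*(G;\Q)$ is an exterior algebra whose space of indecomposables is dual to $\pi_*(G)\otimes\Q$. It has $k$ generators of degree $1$ and $r$ generators of degree $\geq 3$. Thus $m\geq k+3r$ and, as observed by Duan \cite{duan},
$$L(f^n)=\det(I-\Phi^n)\det(I-\Psi^n).$$

The Reidemeister classes of level $n$ form the group $R_n=\Pi/(1-\p^n)\Pi$, and the vertices are the orbits of $\p$ on $R_n$. Put
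$$\tau_n=|T/(1-\p^n)T|=|\Fix(\p^n)\cap T|.$$
If $\det(I-\Phi^n)\neq0$, the snake lemma gives $|R_n|=|\det(I-\Phi^n)|\,\tau_n$. As $G$ is a Jiang space, all classes in $R_n$ have the same index $i_n$ \cite[Chapter~II]{jiang}. Therefore, with the convention $\sgn 0=0$,
\begin{equation}\label{index}
i_n=\frac{\sgn\det(I-\Phi^n)\cdot\det(I-\Psi^n)}{\tau_n}\in\Z.
\end{equation}

For $d\mid n$, put $\nu_{d,n}=1+\p^d+\p^{2d}+\dots+\p^{n-d}$. Raising lifts to the power $n/d$ corresponds to the homomorphism $\iota_{d,n}:R_d\to R_n$ induced by $\nu_{d,n}$.

\begin{lemma}\label{boost}
Let $d$ and $d'$ divide $n$.
\begin{enumerate}
\item The kernel of $\iota_{d,n}$ is killed by $n/d$. It is the image in $R_d$ of the subgroup $\ker\nu_{d,n}$ of $\Fix(\p^n)$.
\item We have $\im\iota_{d,n}\cap\im\iota_{d',n}=\im\iota_{\gcd(d,d'),n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The composition of $\iota_{d,n}$ with the projection $R_n\to R_d$ is multiplication by $n/d$. Since $1-\p^n=\nu_{d,n}(1-\p^d)$, we have $\ker\nu_{d,n}\subseteq\Fix(\p^n)$. For the same reason, $\nu_{d,n}y=(1-\p^n)z$ holds exactly when $y-(1-\p^d)z\in\ker\nu_{d,n}$.

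(2) Put $c=\gcd(d,d')$, and suppose that $x=\nu_{d,n}y=\nu_{d',n}y'$ in $R_n$. Then $x$ is fixed by $\p^d$ and $\p^{d'}$, hence by $\p^c$. So $\nu_{c,n}y=\nu_{c,d}\,x=(d/c)x$, and likewise $\nu_{c,n}y'=(d'/c)x$. As $d/c$ and $d'/c$ are coprime, $x\in\im\iota_{c,n}$. The other inclusion is clear.
\end{proof}

\subsection{Vanishing of Dold coefficients}\label{van}
In this subsection we assume that all eigenvalues of $\Psi$ have modulus $\leq1$. By Kronecker's theorem, each of them is zero or a root of unity. Let $D$ be the least common multiple of $2$ and the orders of all roots of unity that are eigenvalues of $\Phi$ or $\Psi$. Both $\det(I-\Psi^n)$ and $\sgn\det(I-\Phi^n)$ depend only on $\gcd(n,D)$. For the second, note that it is determined by the parity of $n$ and by which of these orders divide $n$.

We first show that $D$, although defined rationally, also controls the action of $\p$ on $T$. To do so, we apply \eqref{index} to maps other than $f$.

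\begin{lemma}\label{torsion}
On every composition factor of the $\Z[\p]$-module $T$, either $\p=0$ or $\p^D=1$.
\end{lemma}

\begin{proof}
A composition factor has the form $\mathbb F_q[x]/(P)$, with $q$ prime, $P$ irreducible and $\p$ acting as $x$. Choose $Q=\sum_i n_ix^i\in\Z[x]$ such that $1-Q$ reduces to $P$ modulo $q$. After adding a multiple of $q$ to $n_0$, we may assume that $1-Q$ vanishes at no eigenvalue of $\Phi$ or $\Psi$. The map
$$g:G\to G,\qquad g(y)=y^{n_0}\,f(y)^{n_1}\,f(f(y))^{n_2}\cdots$$
induces $Q(f_*)$ on all homotopy groups. Formula \eqref{index} for $g$ shows that the order of $T/(1-Q(\p))T$ divides $\det(I-Q(\Psi))$. This order is divisible by $q$, because $1-Q(\p)$ kills a composition factor of the $q$-primary part of $T$. So $P(\Psi\bmod q)$ is singular, and $P$ divides the characteristic polynomial of $\Psi$ modulo $q$. That polynomial divides a power of $x(x^D-1)$.
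\end{proof}

\begin{prop}\label{vanish}
Let $A$ be any vertex. If $a_{A^j}\neq0$, then $j\mid D$.
\end{prop}

\begin{proof}
Suppose that $j\nmid D$, and put $B=A^j$ and $n=\ell(B)$. Choose a prime $p$ with $v_p(j)>v_p(D)$, where $v_p$ is the $p$-adic valuation. Then $v_p(n)>v_p(D)$ and $B\subseteq\im\iota_{n/p,n}$. By \eqref{dold},
\begin{equation}\label{sum}
n\,a_B=\sum_{x\in B}\ \sum_{d\mid n,\ i_d\neq0}\mu(n/d)\;i_d\;\#\iota_{d,n}^{-1}(x).
\end{equation}
The divisors $d$ with $\mu(n/d)\neq 0$ fall into pairs $\{d,d'\}$, where $p\nmid n/d$ and $d'=d/p$. We show that the two terms of each pair cancel.

Since $v_p(d')=v_p(n)-1\geq v_p(D)$, we have $\gcd(d,D)=\gcd(d',D)$. So the numerators of $i_d$ and $i_{d'}$ in \eqref{index} are equal, and we may assume that they are nonzero. In particular, $R_d$ is finite and $\Fix(\p^d)\subseteq T$.

\begin{claim}\label{coprime}
Let $U$ be a finite subquotient of the $\Z[\p]$-module $\Fix(\p^n)$. If $p\nmid|U|$ and $\p^d=1$ on $U$, then $\p^{d'}=1$ on $U$.
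\end{claim}

On the image of $\Fix(\p^n)$ in $\Pi/T$, the map $\p$ has finite order and its eigenvalues are eigenvalues of $\Phi$, so $\p^D=1$ there. On the composition factors of $\Fix(\p^n)\cap T$, the map $\p$ is invertible, so $\p^D=1$ by Lemma~\ref{torsion}. Hence both $\p^D$ and $\p^d$ are trivial on every composition factor of $U$. As $\gcd(d,D)$ divides $d'$, so is $\p^{d'}$. It follows that every prime factor of the order of $\p^{d'}$ on $U$ divides $|U|$. But this order divides $p$, which proves the claim.

\medskip\noindent\textit{Step 1: $i_d=i_{d'}$.}
The order $\tau_d$ of $\Fix(\p^d)$ divides $\det(I-\Psi^d)$. Since $v_p(d)\geq v_p(D)$, this determinant is a product of factors $1-\zeta$, where $\zeta\neq1$ is a root of unity of order prime to $p$. In the ring of algebraic integers, $1-\zeta$ divides the order of $\zeta$. Thus $p\nmid\tau_d$. Claim~\ref{coprime} now gives $\Fix(\p^d)=\Fix(\p^{d'})$, so $\tau_d=\tau_{d'}$ and $i_d=i_{d'}$.

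\medskip\noindent\textit{Step 2: $\ker\iota_{d,n}$ and $\ker\iota_{d',n}$ have the same order.}
By Lemma~\ref{boost}(1), the kernel of $\iota_{d',d}$ is killed by $p$ and its order divides $\tau_d$. So $\iota_{d',d}$ is injective. By the same lemma, $U=\ker\iota_{d,n}$ satisfies the hypotheses of Claim~\ref{coprime}. Hence $\nu_{d',d}$ acts on $U$ as multiplication by $p$, and
$$U=pU\subseteq\im\iota_{d',d}.$$
As $\iota_{d',n}=\iota_{d,n}\circ\iota_{d',d}$, the map $\iota_{d',d}$ is a bijection from $\ker\iota_{d',n}$ onto $U$.

\medskip\noindent\textit{Step 3: conclusion.}
Let $x\in B$. Since $x\in\im\iota_{n/p,n}$ and $\gcd(d,n/p)=d'$, Lemma~\ref{boost}(2) shows that $x\in\im\iota_{d,n}$ if and only if $x\in\im\iota_{d',n}$. By Step~2, the two fibres over $x$ have the same size. By Step~1 and $\mu(n/d')=-\mu(n/d)$, the corresponding terms of \eqref{sum} cancel. So $a_B=0$.
\end{proof}

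\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{lie}]
The implication (1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). Suppose that $L(f)\neq0$ and that $\Psi$ has an eigenvalue of modulus $>1$. Let $N$ be a common multiple of $|T|$ and the orders of the roots of unity among the eigenvalues of $\Phi$ and $\Psi$. None of these orders is $1$. Let $E$ be the set of positive integers prime to $N$.

For $j\in E$ we have $L(f^j)\neq0$, so $\Fix(\p^j)\subseteq T$. By Lemma~\ref{boost}(1), all maps $\iota_{d,j}$ are then injective. Hence the vertex $A=\{0\}\subseteq R_1$ satisfies the hypothesis of Lemma~\ref{obstruction}, and
$$|I(A^j)|=|i_j|\geq|\det(I-\Psi^j)|\,/\,|T|\qquad(j\in E).$$
By recurrence of torus rotations, we can let $j\to\infty$ with $j\equiv1\pmod N$ in such a way that $\beta^j\to\beta\neq 1$ for all eigenvalues $\beta$ of $\Psi$ of modulus $1$. The right hand side then tends to infinity, so (2) fails.

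(3)$\Rightarrow$(1). If $L(f)=0$, all $i_n$ vanish and the empty family is a smooth $n$-cover. If $r=0$, then $G$ is a torus and we apply \cite{you} (or Theorem~\ref{infra}). So we may assume that $r\geq1$ and that we are in the situation of Subsection~\ref{van}.

Each element of $W(D)$ lies in $W(d)$ for the order $d\geq3$ of some eigenvalue. By \eqref{euler}, $2w(D)$ is thus at most the number of non-real eigenvalues of $\Phi$ and $\Psi$. Therefore
$$2w(D)\leq k+2\lfloor r/2\rfloor\leq k+3r-3\leq m-3.$$
By (A1), every sequence of integers supported on the divisors of $D$ is $m$-admissible.

We finish by distributing the Dold coefficients as in \cite{jez17}. Let $(A_i)$ be an $n$-cover of least height, and let $B$ be a vertex with $\ell(B)\mid n$ and $a_B\neq0$. By \eqref{dold}, $B$ is preceded by an essential vertex, hence by some $A_i$. Choose one such $i$, write $B=A_i^j$ and put $c^i_j=a_B$. Put all remaining $c^i_j$ equal to zero. Then \eqref{cover} holds, and the sequences $c^i$ are $m$-admissible by Proposition~\ref{vanish}. So $\NJD_n(f)=\NF_n(f)$.
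\end{proof}

\begin{example}
Let $H$ be a nonabelian compact connected Lie group. Words $u_1,\dots,u_l$ in $l$ letters define a map $f=(u_1,\dots,u_l):H^l\to H^l$. Let $Z\in M_l(\Z)$ be the matrix of exponent sums. Then $f$ acts as $Z\otimes 1$ on $\pi_i(H^l)=\Z^l\otimes\pi_i(H)$. So $f$ is smoothly minimisable if and only if $Z$ has eigenvalue $1$ or spectral radius $\leq1$, whatever the fundamental group of $H$ is.
\end{example}

\section{Maps on infra-solvmanifolds are smoothly minimisable}\label{sinfra}

In this section, $\Pi=\pi_1(M)$ is torsion free and virtually polycyclic of Hirsch length $h$. With Theorem~\ref{ell} in mind, we do not require $M$ to be aspherical, but only that $H_*(\tilde M;\Q)$ is finite-dimensional. Every lift $\gamma$ then has a Lefschetz number $L(\gamma)$, computed on $H_*(\tilde M;\Q)$.

\subsection{A triangular model}
For a suitable $N$, the subgroup $\Pi_1$ generated by all $N$-th powers is poly-$\Z$ and of finite index in $\Pi$. Let $\Pi_{i+1}$ be the preimage in $\Pi_i$ of the torsion subgroup of $\Pi_i/[\Pi_i,\Pi_i]$. This gives a series
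$$\Pi\supseteq\Pi_1\supset\dots\supset\Pi_{c+1}=1$$
of fully invariant subgroups with $\Pi_i/\Pi_{i+1}\cong\Z^{k_i}$. Put $X_i=\R^{k_1}\times\dots\times\R^{k_i}$ and $X=X_c=\R^h$.

The next lemma is an instance of the Seifert construction \cite{lr}. Polynomial versions can be found in \cite{di,dv20}.

\begin{lemma}\label{model}
There are a free, proper, cocompact action of $\Pi$ on $X$ and a map $t:X\to X$ with $tg=\p(g)t$, such that $t$ and all $g\in\Pi$ have the form
$$(x_1,\dots,x_c)\mapsto\big(P_1x_1+q_1,\ P_2x_2+q_2(x_1),\ \dots,\ P_cx_c+q_c(x_1,\dots,x_{c-1})\big),$$
with $P_i\in M_{k_i}(\Z)$ and $q_i$ of class $C^\infty$. Moreover, $\Pi_i$ fixes $x_1,\dots,x_{i-1}$ and acts on $x_i$ by translations through $\Pi_i/\Pi_{i+1}=\Z^{k_i}$.
\end{lemma}

\begin{proof}
Start from the point $X_0$, and suppose that a proper cocompact action of $\Pi/\Pi_i$ and a map $t$ have been constructed on $X_{i-1}$. For any linear action of $\Pi/\Pi_i$ on $\R^{k_i}$, the module $C^\infty(X_{i-1},\R^{k_i})$ has no cohomology in positive degrees, as one sees by averaging with a cutoff function.

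The vanishing of $H^2$ turns the cocycle of the extension $\Z^{k_i}\to\Pi/\Pi_{i+1}\to\Pi/\Pi_i$ into a coboundary. This gives a proper cocompact action of $\Pi/\Pi_{i+1}$ on $X_i$ of the required form. Next, let $P$ be the matrix of $\p$ on $\Z^{k_i}$. The maps $F(x,y)=(tx,Py+q(x))$ form an affine space over $C^\infty(X_{i-1},\R^{k_i})$, on which $\Pi/\Pi_i$ acts by $F\mapsto\p(g)Fg^{-1}$. The vanishing of $H^1$ provides a fixed point, which is the required map on $X_i$.

The final action is free because it is proper and $\Pi$ is torsion free.
\end{proof}

The map $t$ induces a self-map $\bar f$ of the closed aspherical manifold $\bar M=X/\Pi$. The maps $f$ and $\bar f$ have the same Reidemeister classes and the same vertices. Each $\gamma=gt^n$ acts on $X$ in triangular form. We let $P(\gamma)\in M_h(\Z)$ be the block diagonal matrix formed by its matrices $P_i$, and put
$$s(\gamma)=\sgn\det(I-P(\gamma)).$$

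\begin{lemma}\label{product}
For every lift $\gamma$ of an iterate of $f$, we have $\ind(\gamma)=s(\gamma)L(\gamma)$.
\end{lemma}

\begin{proof}
Let $n$ be the level of $\gamma$. We first show that the class of $\gamma$ for $\bar f^n$ has index $s(\gamma)$. If $s(\gamma)\neq0$, then $\gamma$ has exactly one fixed point in $X$. Its derivative there is block triangular with the same diagonal blocks as $P(\gamma)$, so the index is $s(\gamma)$.

Suppose that $s(\gamma)=0$. The map $\gamma$ induces a self-map of the finite cover $X/\Pi_1$. Each point in the class of $\gamma$ on $\bar M$ has exactly $[C_\Pi(\gamma):C_{\Pi_1}(\gamma)]$ preimages in the class of $\gamma$ on $X/\Pi_1$, where $C$ denotes the centraliser. This remains true after a homotopy that makes the fixed point set finite. So the two indices are proportional, and we may work on $X/\Pi_1$.

This manifold is the top of a tower of torus bundles $X_i/\Pi_1\to X_{i-1}/\Pi_1$, which $\gamma$ preserves. Let $i$ be minimal with $\det(I-P_i)=0$. Then $\gamma$ has a unique fixed point $z$ in $X_{i-1}$. Choose $y\in\R^{k_i}$ with $q_i(z)+y\notin\im(I-P_i)$. Compose the map on $X_i/\Pi_1$ with a fibrewise translation that is supported over a small neighbourhood of the image of $z$ and equals $y$ over that point. After this homotopy, our lift has no fixed point in $X_i$. Lifting the homotopy up the tower makes the class of $\gamma$ empty, so its index is zero.

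The passage from $\bar M$ to $M$ is a case of the multiplicativity of the Reidemeister trace, compare \cite{ps}. Here is a direct argument. After cellular approximation, the Reidemeister trace of $f^n$, which lists the indices of all classes, is the alternating sum of the Hattori--Stallings traces of $t^n$ on $C_*(\tilde M;\Q)$ \cite{hus}. The ring $\Q\Pi$ is Noetherian of finite global dimension. So this trace extends, via projective resolutions, to $\p^n$-semilinear endomorphisms of finitely generated modules, and it is additive in exact sequences. We may therefore compute it on the modules $H_i=H_i(\tilde M;\Q)$.

A finite free resolution of $H_i$ is $C_*(X;\Q)\otimes_\Q H_i$, with $\Pi$ and $t^n$ acting diagonally. Let $\omega$ be a cell in a $\Q\Pi$-basis of $C_*(X;\Q)$, and suppose that $g\omega$ occurs in $t^n\omega$ with coefficient $b$. This term contributes $b$ to the class of $g^{-1}t^n$ in the trace on $C_*(X;\Q)$. In the tensor product it contributes $b\tr(g^{-1}t^n\mid H_i)$ to the same class. Taking alternating sums gives $\ind(\gamma)=s(\gamma)L(\gamma)$.
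\end{proof}

Call $\gamma$, and the vertex $[\gamma]$, \emph{regular} if $s(\gamma)\neq0$. These are the essential vertices of $\bar f$, so there are finitely many on each level. By Lemma~\ref{product}, they include the essential vertices of $f$. A \emph{primitive} vertex is a regular vertex that is preceded only by itself. The next lemma is a form of the essential reducibility and torality known for infra-nilmanifolds \cite{dug}.

\begin{lemma}\label{root}
Every regular vertex $C$ equals $A^j$ for a unique primitive vertex $A=[\delta]$. The vertices preceding $C$ are the $A^i$ with $i\mid j$, they are regular, and $I(C)=\ell(A)\ind(\delta^j)$.
\end{lemma}

\begin{proof}
The fixed point classes of $\bar f^{\ell(C)}$ in $C$ are single points, and together they form one periodic orbit $O$ of $\bar f$. A vertex preceding $C$ is regular, because $I-P(\gamma)$ divides $I-P(\gamma^i)$. So its classes are nonempty and also make up $O$. Conversely, on each level divisible by $\#O$ exactly one vertex contains $O$. Let $A$ be the one of level $\#O$. All assertions follow, the last one because $C$ consists of $\#O$ classes of equal index.
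\end{proof}

\subsection{The rounding technique}
For a primitive vertex $A=[\delta]$, put $\sigma_A(j)=\ind(\delta^j)$. One would like to realise $\sigma_A$ by a single smooth periodic orbit. This is not always possible, because the coefficients of $\sigma_A$ need not be integers: several primitive vertices can have a common inessential power. We repair this by rounding.

\begin{definition}
A sequence $\sigma:\N\to\Z$ with coefficients $\rho_j\in\Q$ is \emph{$m$-roundable} if every sequence of integers $(c_j)$ with $|c_j-\rho_j|<1$ for all $j$ is $m$-admissible.
\end{definition}

For such a sequence $(c_j)$, we have $c_1=\sigma(1)$, and $c_j=0$ whenever $\rho_j=0$. So all conditions of Theorem~\ref{local} other than (A4) can be verified from $\sigma(1)$ and the type of $\sigma$.

\begin{prop}\label{round}
If $\sigma_A$ is $m$-roundable for every primitive vertex $A$, then $f$ is smoothly minimisable.
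\end{prop}

\begin{proof}
Let $\rho^A_j$ be the coefficients of $\sigma_A$. In the second formula of \eqref{dold}, group the essential vertices preceding $B$ by their primitive vertex. Since $\sigma_A(i)=0$ when $A^i$ is not regular, Lemma~\ref{root} gives
$$a_B=\frac1{\ell(B)}\sum_{A^j=B}\ell(A)\sum_{i\mid j}\mu(j/i)\,\sigma_A(i)=\sum_{A^j=B}\rho^A_j.$$
Here the sums run over the finitely many pairs $(A,j)$ with $A$ primitive and $A^j=B$. As $a_B$ is an integer, we can round each $\rho^A_j$ up or down to an integer $c^A_j$ without changing the sum. Every pair $(A,j)$ occurs for only one $B$, so we can do this for all $B$ at once. By assumption, the sequences $c^A$ are $m$-admissible.

Let $\mathcal A_n$ be the set of primitive vertices that precede an essential vertex of level dividing $n$. If $A\notin\mathcal A_n$ is primitive and $j\ell(A)\mid n$, then $\sigma_A(i)=0$ for all $i\mid j$, so $c^A_j=0$. Hence $\mathcal A_n$ is a smooth $n$-cover. By Lemma~\ref{root}, any $n$-cover contains a regular power of each $A\in\mathcal A_n$, and these powers are distinct for distinct $A$. So no $n$-cover has smaller height than $\mathcal A_n$, and Theorem~\ref{minima} applies.
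\end{proof}

\begin{lemma}\label{sign}
Let $P\in M_h(\R)$ not have eigenvalue $1$, and put $s(j)=\sgn\det(I-P^j)$. Let $\Delta$ be the set of orders $\geq3$ of the roots of unity among the eigenvalues of $P$, and let $b=\#\Delta$.
\begin{enumerate}
\item Either $s$ is of type $\Delta$ and $2b\leq h$, or $s$ is of type $\Delta\cup\{2\}$ and $2b+1\leq h$.
\item The sequence $s$ is $m$-roundable for every $m\geq\max(h,3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the numbers of real eigenvalues $>1$ and $\leq-1$, respectively. Then $2b+u+v\leq h$. A pair of non-real eigenvalues $\beta,\bar\beta$ contributes the factor $|1-\beta^j|^2$ to the determinant. Therefore
$$s=(-1)^u\,\eta\,\prod_{d\in\Delta}(1-\chi_d),$$
where $\eta(j)=1$ for odd $j$, and $\eta$ takes a constant value in $\{0,\pm1\}$ on the even $j$. If $v=0$, then $\eta=1$. This proves (1).

For (2), we use (A5) if $u=v=0$, (A3) if $v=0<u$, and (A2) if $u+v\geq2$. In the remaining case, $u=0$ and $v=1$. Then $s(1)=1$, and the second coefficient $(s(2)-1)/2$ lies in $[-1,0]$. Any rounding of it is $0$ or $-1$, so (A4) applies.
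\end{proof}

\begin{proof}[Proof of Theorem~\ref{infra}]
As $M$ is aspherical, $\Pi$ is torsion free, $h=m$ and $L(\gamma)=1$ for all $\gamma$. For a primitive vertex $A=[\delta]$, Lemma~\ref{product} gives $\sigma_A(j)=\sgn\det(I-P(\delta)^j)$. The theorem follows from Lemma~\ref{sign}(2) and Proposition~\ref{round}.
\end{proof}

\section{Manifolds with a rationally elliptic universal cover}\label{sell}

Let $Y$ be a rationally elliptic space and let $e$ be the top degree of $H^*(Y;\Q)$. This ring satisfies Poincar\'e duality \cite[\S38]{fht}. For a self-map $\delta$ of $Y$, we split
$$L(\delta^j)=\lambda(j)+\kappa(j),$$
where $\lambda$ collects the contributions of the eigenvalues on $H^*(Y;\Q)$ that are roots of unity, and $\kappa$ those of the other eigenvalues. The roots of unity are separated from the rest of the spectrum in a similar way in the Nielsen theory of solvmanifolds, see \cite{km,dv22}.

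The total Betti number of $Y$ can be exponential in $e$, so counting eigenvalues does not bound the type of $\lambda$ well enough. We bound the field that they generate instead.

\begin{lemma}\label{field}
All eigenvalues of $\delta$ on $H^*(Y;\Q)$ lie in the splitting field of a rational polynomial of degree $\leq e/2$.
\end{lemma}

\begin{proof}
Let $(\Lambda V,d)$ be the minimal model of $Y$. Represent $\delta$ by an endomorphism of this model, and let its linear part act on $V$. Let $V_0\subseteq V$ be the invariant subspace of linear parts of cocycles. For each $i$, the map
$$V^i/V_0^i\to H^{i+1}(\Lambda V^{<i},d),\qquad v\mapsto[dv],$$
is injective and equivariant. By induction on $i$, all eigenvalues on $V$, and hence those on $H^*(Y;\Q)$, are products of eigenvalues on $V_0$. It remains to prove that $\dim V_0\leq e/2$.

After a change of generators, $V_0$ consists of cocycles. Let $d_0v$ be the component of $dv$ in the polynomial ring $\Lambda V^{\mathrm{even}}$. We use two standard properties of elliptic models \cite[\S32]{fht}: the ring $\Lambda V^{\mathrm{even}}/(d_0V^{\mathrm{odd}})$ is finite-dimensional, and $\dim V^{\mathrm{odd}}\leq\operatorname{cat}_0(Y)\leq e/2$. Since $d_0$ vanishes on $V_0^{\mathrm{odd}}$, the first property and Krull's height theorem give
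$$\dim V^{\mathrm{even}}\leq\dim V^{\mathrm{odd}}-\dim V_0^{\mathrm{odd}}.$$
Thus $\dim V_0\leq\dim V^{\mathrm{even}}+\dim V_0^{\mathrm{odd}}\leq\dim V^{\mathrm{odd}}\leq e/2$.
\end{proof}

\begin{prop}\label{type}
Suppose that $Y$ does not have the real cohomology ring of $\CP^2\#\CP^2$. Then $\lambda$ is of type $\Delta'\cup\{2\}$ for a set $\Delta'$ of $b'$ integers $\geq3$ such that one of the following holds:
\begin{itemize}
\item[(i)] $2b'+3\leq e$;
\item[(ii)] $2b'+2\leq e$ and $|\lambda(1)|\leq1$;
\item[(iii)] $e=2$ and $\lambda=2$;
\item[(iv)] $e=0$ and $\lambda=1$.
\end{itemize}
\end{prop}

\begin{proof}
We treat separately the cases $e\leq2$ (\textit{Case 1}), $e=4$ (\textit{Case 2}) and all other values of $e$ (\textit{Case 3}).

\medskip\noindent\textit{Case 1.} If $e=0$ we have (iv). Otherwise $Y$ has the rational cohomology of $S^2$, and $\lambda(j)$ is $1$, $1+(-1)^j$ or $2$. So (ii) or (iii) holds with $\Delta'=\emptyset$.

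\medskip\noindent\textit{Case 2.} If no eigenvalue is a non-real root of unity, then (i) holds with $\Delta'=\emptyset$. Suppose that there is such an eigenvalue. It must occur on $H^2(Y;\Q)$, and $\dim H^2(Y;\Q)\leq\dim V_0\leq2$ by the previous proof. So $H^2(Y;\R)$ is a plane on which $\delta$ has determinant $1$ and no real eigenvector.

By hypothesis, the cup product form on this plane is indefinite. The map $\delta^*$ permutes its two isotropic lines and hence interchanges them. Thus $\delta^*x=\alpha y$ and $\delta^*y=\alpha'x$, where $xy\neq0$ and $\alpha\alpha'=-1$. The eigenvalues on $H^*(Y;\Q)$ are then $1$, $\pm\sqrt{-1}$ and $-1$. So $\lambda=4\chi_4$, and (ii) holds with $\Delta'=\{4\}$.

\medskip\noindent\textit{Case 3.} Let $K$ be the field of Lemma~\ref{field} and let $D$ be the number of roots of unity in $K$. Then $\lambda(j)$ depends only on $\gcd(j,D)$, so we can take $\Delta'=W(D)$. The Galois group of $K$ is a permutation group of degree at most $\lfloor e/2\rfloor$, and it maps onto that of $\Q(\zeta_D)$. By a theorem of Kov\'acs and Praeger \cite{kp}, an abelian quotient of a permutation group of degree $l$ has order at most $3^{l/3}$. Together with \eqref{euler}, this gives
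$$2^{b'}\leq3^{\lfloor e/2\rfloor/3}.$$
So $b'=0$ for $e=3$, $b'\leq1$ for $5\leq e\leq7$, and $b'<0.27\,e$ in general. In each case (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ell}]
We use the notation of Section~\ref{sinfra}, with $Y=\tilde M$. The implication (1)$\Rightarrow$(2) is trivial. For a primitive vertex $A=[\delta]$, let $E_A$ be the set of $j$ for which $\delta^j$ is regular. This set is closed under taking divisors and is a finite union of residue classes. Outside $E_A$, the sequence $\sigma_A$ vanishes.

(2)$\Rightarrow$(3). By Lemmas~\ref{root} and~\ref{obstruction}, each $\sigma_A$ is bounded on $E_A$, hence bounded. If $\gamma$ is regular, then $[\gamma]=A^i$ with $A$ primitive, and $\ind(\gamma^j)=\sigma_A(ij)$. If $\gamma$ is not regular, then $\ind(\gamma^j)=0$ for all $j$.

(3)$\Rightarrow$(1). Note first that $h+e\leq m$. Indeed, let $F$ be the tensor product of the dual of the $\Pi$-module $H^e(\tilde M;\Q)$ with the orientation module of $\bar M$. In the spectral sequence of the covering $\tilde M\to M$ with coefficients in $F$, the corner term $H^h(\Pi;H^e(\tilde M;\Q)\otimes F)$ is nonzero by Poincar\'e duality on $\bar M$. So $H^{h+e}(M;F)\neq0$.

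Let $A=[\delta]$ be primitive, and write $L(\delta^j)=\lambda(j)+\kappa(j)$ as above. We claim that $\kappa$ vanishes on $E_A$. For $j\in E_A$ we have $L(\delta^j)=\pm\ind(\delta^j)$. On each residue class in $E_A$, this is a bounded linear recurrence sequence of integers, so it is eventually periodic. As $\lambda$ is periodic, there is an $N$ such that $E_A$ is a union of classes modulo $N$, on each of which $\kappa$ is eventually constant. On such a class, $i\mapsto\kappa(j+Ni)$ is a linear combination of sequences $i\mapsto\beta^i$ with $\beta\notin\{0,1\}$. By the linear independence of exponential sequences, it is identically zero.

Putting $s(j)=s(\delta^j)$, we conclude that $\sigma_A=s\lambda$. Let $\Delta$ and $\Delta'$ be given by Lemma~\ref{sign} and Proposition~\ref{type}. Then $\sigma_A$ is of type $\Delta\cup\Delta'\cup\{2\}$, and $m\geq h+e\geq 2b+e$. We check that $\sigma_A$ is $m$-roundable.
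\begin{itemize}
\item In case (i), condition (A1) holds.
\item In case (ii), $|\sigma_A(1)|\leq1$ and (A2) holds.
\item In case (iii), $\sigma_A=2s$. If $s$ is of type $\Delta$, then (A2) holds. Otherwise $h\geq2b+1$ by Lemma~\ref{sign}(1), and (A1) holds.
\item In case (iv), $\sigma_A=s$ and Lemma~\ref{sign}(2) applies.
\end{itemize}
By Proposition~\ref{round}, $f$ is smoothly minimisable.
\end{proof}

The excluded cohomology ring is a real exception.

\begin{example}\label{cp2}
The manifold $M=\CP^2\#\CP^2$ is simply connected and rationally elliptic. Let $f$ be the diffeomorphism obtained by interchanging the two summands and then applying complex conjugation to one of them. It preserves the orientation and acts on $H^2(M;\Z)$ as a rotation of order $4$. So $L(f^n)$ is the periodic sequence $2,0,2,4,\dots$, and condition (3) of Theorem~\ref{ell} holds.

The nonzero coefficients of this sequence are $c_1=2$, $c_2=-1$ and $c_4=1$. No $4$-admissible sequence has these three terms: $c_4\neq0$ forces $b\geq1$ in Theorem~\ref{local}, which excludes (A1), and $c_1=2$ together with $c_2\neq0$ excludes (A2)--(A5). Hence $\NF_4(f)=1<\NJD_4(f)$.
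\end{example}

\section{What about other homogeneous spaces?}

Theorem~\ref{lie} allows arbitrary torsion in the fundamental group, while Theorem~\ref{ell} allows none. The reason is Lemma~\ref{torsion}, which uses the multiplication of the Lie group to tie the action on torsion to the rational eigenvalues. We do not know a substitute for it on a general homogeneous space, and so we leave the following open.

\begin{question}
Let $M$ be a homogeneous space of a compact connected Lie group, with $\dim M\geq3$. Are the three conditions of Theorem~\ref{ell} equivalent for every self-map of $M$?
\end{question}

\begin{thebibliography}{99}

\bibitem{cmpy} S.-N. Chow, J. Mallet-Paret and J. A. Yorke, \emph{A periodic orbit index which is a bifurcation invariant}, in: Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 109--131.

\bibitem{di} K. Dekimpe and P. Igodt, \emph{Polycyclic-by-finite groups admit a bounded-degree polynomial structure}, Invent. Math. 129 (1997), 121--140.

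\bibitem{dv20} K. Dekimpe and I. Van den Bussche, \emph{An averaging formula for Nielsen numbers on infra-solvmanifolds}, arXiv:2008.09432.

\bibitem{dv22} K. Dekimpe and I. Van den Bussche, \emph{On the rationality of the Nielsen zeta function for maps on solvmanifolds}, arXiv preprint, 2022.

\bibitem{duan} H. Duan, \emph{The Lefschetz number of self-maps of Lie groups}, Proc. Amer. Math. Soc. 104 (1988), 1284--1286.

\bibitem{dug} G.-J. Dugardein, \emph{Nielsen periodic point theory on infra-nilmanifolds}, Bull. Belg. Math. Soc. Simon Stevin 24 (2017), no.~4.

\bibitem{fht} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory}, Graduate Texts in Math. 205, Springer, 2001.

\bibitem{gj} G. Graff and J. Jezierski, \emph{Minimizing the number of periodic points for smooth maps. Non-simply connected case}, Topology Appl. 158 (2011), 276--290.

\bibitem{gjn} G. Graff, J. Jezierski and P. Nowak-Przygodzki, \emph{Fixed point indices of iterated smooth maps in arbitrary dimension}, J. Differential Equations 251 (2011), 1526--1548.

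\bibitem{hus} S. Y. Husseini, \emph{Generalized Lefschetz numbers}, Trans. Amer. Math. Soc. 272 (1982), 247--274.

\bibitem{jez06} J. Jezierski, \emph{Wecken's theorem for periodic points in dimension at least 3}, Topology Appl. 153 (2006), 1825--1837.

\bibitem{jez11} J. Jezierski, \emph{The least number of $n$-periodic points of a self-map of a solvmanifold can be realised by a smooth map}, Topology Appl. 158 (2011).

\bibitem{jez14} J. Jezierski, \emph{Least number of periodic points of self-maps of Lie groups}, Acta Math. Sin. (Engl. Ser.) 30 (2014), 1477--1494.

\bibitem{jez17} J. Jezierski, \emph{When a smooth self-map of a semi-simple Lie group can realize the least number of periodic points}, Sci. China Math. 60 (2017); arXiv:1706.07254.

\bibitem{jez22} J. Jezierski, \emph{Least number of $n$-periodic points of self-maps of $\mathrm{PSU}(2)\times\mathrm{PSU}(2)$}, J. Fixed Point Theory Appl. 24 (2022).

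\bibitem{jm} J. Jezierski and W. Marzantowicz, \emph{Homotopy Methods in Topological Fixed and Periodic Points Theory}, Springer, 2006.

\bibitem{jiang} B. Jiang, \emph{Lectures on Nielsen Fixed Point Theory}, Contemp. Math. 14, Amer. Math. Soc., 1983.

\bibitem{km} E. C. Keppelmann and C. K. McCord, \emph{The Anosov theorem for exponential solvmanifolds}, Pacific J. Math. 170 (1995), 143--159.

\bibitem{kp} L. G. Kov\'acs and C. E. Praeger, \emph{Finite permutation groups with large abelian quotients}, Pacific J. Math. 136 (1989), 283--292.

\bibitem{lr} K. B. Lee and F. Raymond, \emph{Seifert Fiberings}, Math. Surveys Monogr. 166, Amer. Math. Soc., 2010.

\bibitem{ps} K. Ponto and M. Shulman, \emph{The multiplicativity of fixed point invariants}, Algebr. Geom. Topol. 14 (2014), 1275--1306.

\bibitem{ss} M. Shub and D. Sullivan, \emph{A remark on the Lefschetz fixed point formula for differentiable maps}, Topology 13 (1974), 189--191.

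\bibitem{you} C. Y. You, \emph{The least number of periodic points on tori}, Adv. in Math. (China) 24 (1995), 155--160.

\end{thebibliography}

\end{document}
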